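\documentclass[letterpaper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\algtext*{EndFor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Short Proofs for Energy Conservation in Heterogeneous Data Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data center saves energy by switching off idle servers, but it pays for every restart. For $d$ server types, Albers and Quedenfeld showed that the best competitive ratio of a deterministic online algorithm is $2d$, and that randomization achieves $\frac{e}{e-1}d$.

We give short, self-contained proofs of these results. The deterministic algorithm is a closed formula in the optimal costs of the prefixes of the input. Each time this cost passes a multiple of a fixed price $q_j$, one more server of type $j$ may run for a fixed time. The analysis consists of counting these multiples. The randomized bound follows from a reduction to ski rental, and the lower bound from adding up the costs of $2d$ explicit offline schedules.
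\end{abstract}

\section{Introduction}

An idle server draws power, and a server that has been switched off is costly to restart. The operator of a data center must therefore keep deciding which machines to leave running, without knowing the future load. If all machines are alike, this amounts to a collection of ski rental problems. If there are several kinds, the operator must also choose which kind to start, and the kinds compete for the same jobs. Albers and Quedenfeld~\cite{AQ} determined the optimal deterministic competitive ratio for this problem. We show that their results need very little machinery.

\medskip
\textbf{Problem Formulation}
The model is that of~\cite{AQ}. For each type $j\in\{1,\dots,d\}$ there are $m_j$ servers. Such a server has an \emph{operating cost} $l_j\ge0$ for every slot in which it is active, and a \emph{switching cost} $\beta_j\ge0$ for every power-up. In slot $t\in\{1,\dots,T\}$ an integral job volume $\lambda_t\le\sum_j m_j$ arrives. A schedule $X$ specifies the number $x_{t,j}\in\{0,\dots,m_j\}$ of active servers of each type in each slot, with $x_{t,j}=0$ for $t\le0$. It is \emph{feasible} if $\sum_j x_{t,j}\ge\lambda_t$ for all $t$, and it costs
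\begin{equation}\label{eq:cost}
C(X)\coloneqq\sum_{t=1}^T\sum_{j=1}^d\Bigl(l_jx_{t,j}+\beta_j(x_{t,j}-x_{t-1,j})^+\Bigr),
\end{equation}
where $(x)^+=\max\{x,0\}$. We regard the $k$-th server of type $j$ as active in slot $t$ exactly if $k\le x_{t,j}$. Then~\eqref{eq:cost} is the sum of the costs of the individual servers.

An online algorithm chooses the servers for slot $t$ knowing only the volumes $\lambda_1,\dots,\lambda_t$. It is \emph{$\rho$-competitive} if its (expected) cost is at most $\rho$ times the optimal cost on every input. In~\cite{AQ}, no type may be \emph{inefficient}, that is, at least as expensive as another type in both costs. Our upper bounds do not need this assumption, and our lower bound respects it.

\medskip
\textbf{Our contribution}
We reprove all three theorems of~\cite{AQ}. The two upper bounds are obtained with different algorithms and, as in~\cite{AQ}, have no additive constant.

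Section~\ref{sec:det} contains the main result, a deterministic $2d$-competitive algorithm. It looks only at the optimal \emph{cost} $\OPT_t$ of the first $t$ slots. Whenever $\OPT_t$ passes a multiple of a price $q_j$, it issues a ticket for one server of type $j$. There are at most $\OPT_T/q_j$ such tickets and each costs at most $2q_j$, which gives the ratio $2d$. Feasibility follows from one inequality.

In Section~\ref{sec:rand} we obtain the ratio $\frac{e}{e-1}d$ against an oblivious adversary. A splicing argument reduces the problem to $d$ problems with identical servers.

In Section~\ref{sec:lower} we prove the lower bound $2d$ for deterministic algorithms. One averaging step replaces the induction over server types used in~\cite{AQ}.

\medskip
\textbf{Related work}
The original proof of the upper bound $2d$ in~\cite{AQ} has twelve lemmas. It divides schedules into lanes, constructs a monotone sequence of optimal schedules, and runs an induction on a weighted cost function.

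The simplest earlier proof that we know is in a second paper of Albers and Quedenfeld~\cite[Section~2]{AQ2}. That paper treats load-dependent operating costs, and it obtains $2d$ for the present model, inefficient types included. Its algorithm follows the last configuration of an optimal schedule for the current prefix and runs each server for a fixed time. Its analysis selects special time slots backwards in time, groups the server runs by the special slot that they contain, and bounds the groups by induction. We take from~\cite{AQ2} the fixed running times and the estimate in Lemma~\ref{lem:window}. The new step is to let the optimal cost itself trigger the power-ups. The special slots, the grouping and the induction then disappear. Triggering actions by thresholds on the optimal cost is familiar from the doubling method~\cite{CK}; here the thresholds are equally spaced.

Right-sizing with identical servers was studied in~\cite{LWAT,AQ18}. Lu, Chen and Andrew~\cite{LCA} reduced a version with identical servers to ski rental, for which the ratio $\frac{e}{e-1}$ is due to Karlin et al.~\cite{KMMO}. Lemma~\ref{lem:ski} is this known argument, included for completeness. Following prefix optima with one random timeout is the approach of~\cite{AQ}; our addition is Lemma~\ref{lem:cover}.

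The parking permit problem of Meyerson~\cite{Mey} is similar, but has neither operating costs nor limited supplies. Coester and Turoczy~\cite{CT} found its exact deterministic ratio. They too charge each type separately to one common lower bound on the optimum.

Our lower bound uses the adversary of~\cite{AQ} and, like that paper, geometric costs. Averaging over several offline solutions is a classical device, known for instance from the $k$-server problem~\cite{MMS}.

\section*{Notation}
We write $[k]=\{1,\dots,k\}$ and $(s,t]=\{s+1,\dots,t\}$. The terms of~\eqref{eq:cost} that belong to slots in $(s,t]$ sum to $C_{(s,t]}(X)$. Let $\hat X^t$ be an optimal schedule for $\lambda_1,\dots,\lambda_t$, chosen by any fixed rule. Its entries are $\hat x^t_{s,j}$ and its cost is $\OPT_t$. We put $\OPT_t=0$ for $t\le0$. Appendix~\ref{sec:var} lists the remaining symbols.

\section{Deterministic Online Algorithm}\label{sec:det}

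Assume for now that all $l_j$ are positive; the case $l_j=0$ is settled at the end of the proof of Theorem~\ref{thm:det}. Give each type a \emph{duration} and a \emph{price},
\begin{equation}\label{eq:price}
\tau_j\coloneqq\lfloor\beta_j/l_j\rfloor+1,\qquad q_j\coloneqq l_j\tau_j,\qquad\text{so that}\qquad \beta_j\le q_j\le\beta_j+l_j .
\end{equation}
Algorithm $\A$ issues one \emph{ticket} of type $j$ for every positive multiple of $q_j$ that $\OPT_t$ reaches. A ticket is valid for $\tau_j$ slots, starting with the slot of issue. The algorithm runs one server per valid ticket, as far as the supply allows.

\begin{algorithm}[h]
\caption{Algorithm $\A$ in slot $t$}
\begin{algorithmic}[1]
\For{$j\in[d]$}
\State $n_{t,j}\coloneqq\lfloor \OPT_t/q_j\rfloor-\lfloor \OPT_{t-\tau_j}/q_j\rfloor$ \Comment{number of valid tickets}
\State $x^\A_{t,j}\coloneqq\min\{m_j,n_{t,j}\}$
\EndFor
\end{algorithmic}
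\end{algorithm}

\textbf{Structure of optimal schedules}
The first $s$ slots of $\hat X^t$ are a feasible schedule for $\lambda_1,\dots,\lambda_s$. Hence
\begin{equation}\label{eq:prefix}
\OPT_s+C_{(s,t]}(\hat X^t)\le\OPT_t\qquad\text{for all } s\le t .
\end{equation}
In particular, $\OPT_t$ is nondecreasing. We use no other property of optimal schedules.

\begin{lemma}\label{lem:window}
For all $t\in[T]$ and $j\in[d]$, we have $\OPT_t-\OPT_{t-\tau_j}\ge q_j\,\hat x^t_{t,j}$.
\end{lemma}

\begin{proof}
Consider a server of type $j$ that is active in slot $t$ of $\hat X^t$. If it is active throughout the window $(t-\tau_j,t]$, it pays at least $l_j\tau_j=q_j$ there. Otherwise it is powered up inside the window and pays at least $\beta_j+l_j\ge q_j$ there. Sum over these $\hat x^t_{t,j}$ servers and apply~\eqref{eq:prefix}.
\end{proof}

\textbf{Feasibility}
The lemma guarantees that there are enough tickets.

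\begin{lemma}\label{lem:feasible}
Algorithm $\A$ produces a feasible schedule.
\end{lemma}

\begin{proof}
Divide the inequality of Lemma~\ref{lem:window} by $q_j$. Since $\hat x^t_{t,j}$ is an integer, we get $n_{t,j}\ge\hat x^t_{t,j}$. Thus $m_j\ge x^\A_{t,j}\ge\hat x^t_{t,j}$ for every $j$, and $\sum_jx^\A_{t,j}\ge\sum_j\hat x^t_{t,j}\ge\lambda_t$.
\end{proof}

\textbf{Competitiveness}
It remains to count the tickets.

\begin{theorem}\label{thm:det}
The deterministic online algorithm $\A$ has competitive ratio at most $2d$.
\end{theorem}

\begin{proof}
Fix a type $j$. Since $x^\A_{t,j}\le n_{t,j}$, each ticket accounts for at most $\tau_j$ slots of operation. Since $(x^\A_{t,j}-x^\A_{t-1,j})^+\le(n_{t,j}-n_{t-1,j})^+$, each ticket accounts for at most one power-up. In total $\lfloor\OPT_T/q_j\rfloor$ tickets are issued. By~\eqref{eq:price}, the servers of type $j$ therefore cost at most
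\[
(l_j\tau_j+\beta_j)\,\lfloor\OPT_T/q_j\rfloor\;\le\;2q_j\cdot\OPT_T/q_j\;=\;2\,\OPT_T .
\]
Summing over the $d$ types gives $C(X^\A)\le2d\cdot\OPT_T$.

For a type with $l_j=0<\beta_j$, take $q_j=\beta_j$ and $\tau_j=\infty$, with $\OPT_{-\infty}=0$. Lemmas~\ref{lem:window} and~\ref{lem:feasible} still hold, because every active server was powered up inside the window, and each ticket costs at most $q_j$. For a type with $l_j=\beta_j=0$, keep all $m_j$ servers active at no cost.
\end{proof}

\emph{Remark.} The algorithm need not solve the offline problem. Replace $\OPT_t$ in line~2 by a counter $B_t$, where $B_t=0$ for $t\le0$. For $t\ge1$, let $B_t$ be the least value $\ge B_{t-1}$ for which at least $\lambda_t$ servers are active. If $B_s\le\OPT_s$ for all $s<t$, then the value $\OPT_t$ qualifies by Lemma~\ref{lem:feasible}. A least value then exists because the floor function is right-continuous, and $B_t\le\OPT_t$. Counting tickets as above bounds the cost by $2d\,B_T\le2d\cdot\OPT_T$.

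\section{Randomized Online Algorithm}\label{sec:rand}

Let $a_{t,j}\coloneqq\hat x^t_{t,j}$, a number that is known in slot $t$. Algorithm $\B$ treats $a_{1,j},a_{2,j},\dots$ as a demand for servers of type $j$ and serves it with a random timeout. At the start it draws $\gamma\in[0,1]$ with density $e^\gamma/(e-1)$. In slot $t$ it sets
\[
x^\B_{t,j}\coloneqq\max\{a_{s,j}\mid s\in[t],\ l_j(t-s)\le\gamma\beta_j\}.
\]
The schedule is feasible because $\hat x^t_{t,j}\le x^\B_{t,j}\le m_j$.

Fix a type $j$. A \emph{cover} of length $t$ is a sequence of integers $z_1,\dots,z_t$ with $z_s\ge a_{s,j}$ for all $s\in[t]$. Its cost is $\sum_{s=1}^t\bigl(l_jz_s+\beta_j(z_s-z_{s-1})^+\bigr)$, where $z_0=0$. The demands $a_{s,j}$ come from different optimal schedules, yet they can all be covered for the cost of one.

\begin{lemma}\label{lem:cover}
For every $t\ge0$ there is a cover of length $t$ that costs at most $\OPT_t$.
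\end{lemma}

\begin{proof}
We use induction, the case $t=0$ being trivial. For $t\ge1$, let $r\in[t]$ be the last slot with $\hat x^t_{r,j}<a_{r,j}$, or $r=0$ if there is none. Then $r<t$ by the definition of $a_{t,j}$. Take a cover $z_1,\dots,z_r$ of cost at most $\OPT_r$, and extend it by $z_s\coloneqq\hat x^t_{s,j}$ for $s\in(r,t]$. By the choice of $r$, the result is a cover and $z_r\ge\hat x^t_{r,j}$. So in slot $r+1$ it powers up no more servers than $\hat X^t$ does, and the new slots cost at most $C_{(r,t]}(\hat X^t)$. Now apply~\eqref{eq:prefix}.
\end{proof}

The next lemma is the standard ski rental calculation~\cite{KMMO,LCA}. Let $c\coloneqq e/(e-1)$.

\begin{lemma}\label{lem:ski}
The expected cost of the servers of type $j$ in $X^\B$ is at most $c$ times the cost of any cover $z$ of length $T$.
\end{lemma}

\begin{proof}
We compare the $k$-th server of $\B$ with the $k$-th server of $z$, for each $k$. Call slot $t$ a \emph{request} if $a_{t,j}\ge k$. Both servers pay $l_j$ for every request. If there is no request or if $\beta_j=0$, the server of $\B$ pays nothing else. Otherwise we divide the remaining cost into \emph{gaps}. A gap consists of the $g\ge0$ slots between two consecutive requests, together with a possible power-up at the second request; put $p=\min\{1,gl_j/\beta_j\}$. The first power-up and the slots after the last request form one more gap, with $p=1$.

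In each gap, $z$ pays at least $p\beta_j$, and $\B$ pays at most $(1+\gamma)\beta_j$. If $\gamma>p$, then $\B$ stays active through the gap and pays only $p\beta_j$. Its expected cost for the gap is thus at most
\[
\frac{\beta_j}{e-1}\left(\int_0^p(1+\gamma)e^\gamma\,d\gamma+\int_p^1pe^\gamma\,d\gamma\right)
=\frac{\beta_j}{e-1}\bigl(pe^p+p(e-e^p)\bigr)=c\,p\beta_j. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rand}
Against an oblivious adversary, $\B$ has competitive ratio at most $\frac{e}{e-1}d$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cover} and~\ref{lem:ski}, each of the $d$ types has expected cost at most $c\cdot\OPT_T$.
\end{proof}

With the fixed choice $\gamma=1$, each gap costs at most $2p\beta_j$. Lemma~\ref{lem:cover} therefore also gives a second short proof of the deterministic bound $2d$.

\section{Lower bound}\label{sec:lower}

Let $N\ge2$, and take one server of each type $j\in[d]$, with $\beta_j=N^j$ and $l_j=N^{-j}$. No type is inefficient. Let $X$ be the schedule of an arbitrary deterministic online algorithm against the following adversary from~\cite{AQ}: $\lambda_t=1$ if $X$ has no active server in slot $t-1$, and $\lambda_t=0$ otherwise. In particular, $\lambda_1=1$.

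Divide $[T]$ into \emph{phases} by starting a new phase at every job. The \emph{type} of a phase is the largest server type that $X$ uses in it. Consider a phase of type $k$ with $L$ slots. All servers of $X$ are off just before the phase. Some server is active in each of its first $L-1$ slots, since otherwise the next job would come earlier. Hence $X$ pays at least
\begin{equation}\label{eq:phase}
\beta_k+l_k(L-1)
\end{equation}
in this phase.

\begin{lemma}\label{lem:average}
We have $2d\cdot\OPT_T\le\frac{N+1}{N-1}\,C(X)+2\sum_{j=1}^d\beta_j$.
\end{lemma}

\begin{proof}
For each $j\in[d]$ we define two offline schedules $S_j$ and $R_j$ that use only the server of type $j$. Both are active in the first slot of every phase, so both are feasible. For the rest of a phase of type $k$, each of them either \emph{stays} active or \emph{sleeps}:
\[
S_j\text{ stays if and only if }k<j,\qquad\qquad R_j\text{ stays if and only if }k\le j .
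\]
The power-ups of these $2d$ schedules in slot~$1$ cost $2\sum_j\beta_j$. We charge every later power-up to the preceding phase, in which the schedule slept. In a phase with $L$ slots, $S_j$ and $R_j$ are then each charged $l_j$ for the first slot, plus at most $\beta_j$ for sleeping or $l_j(L-1)$ for staying.

In a phase of type $k$, both schedules sleep for $j<k$ and both stay for $j>k$, while $S_k$ sleeps and $R_k$ stays. The total charge to the phase is therefore at most
\[
\Bigl(\beta_k+2\sum_{j<k}\beta_j+2\sum_{j=1}^dl_j\Bigr)+\Bigl(l_k+2\sum_{j>k}l_j\Bigr)(L-1)
\;\le\;\Bigl(1+\frac2{N-1}\Bigr)\bigl(\beta_k+l_k(L-1)\bigr).
\]
Here we used the geometric series $\sum_{i<k}N^i=\beta_k/(N-1)$, taken over all integers $i<k$, and $\sum_{i>k}N^{-i}=l_k/(N-1)$. Sum over the phases and use~\eqref{eq:phase}. Each of the $2d$ schedules costs at least $\OPT_T$, so the claim follows.
\end{proof}

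\begin{theorem}\label{thm:lower}
Every deterministic online algorithm for $d$ server types has competitive ratio at least $2d$. This holds even without inefficient types, and even if an additive constant independent of the job sequence is allowed.
\end{theorem}

\begin{proof}
By~\eqref{eq:phase}, a phase with $L$ slots costs at least $l_dL$, so $C(X)\ge l_dT$. Suppose that $C(X)\le\rho\cdot\OPT_T+b$ for all $T$. Combine this with Lemma~\ref{lem:average}, divide by $C(X)$, and let $T\to\infty$. We obtain $\rho\ge2d\,\frac{N-1}{N+1}$. Now let $N\to\infty$.
\end{proof}

The construction has one server per type, so together with Theorem~\ref{thm:det} it gives the following.

\begin{corollary}
For $m$ servers of pairwise different types, the optimal deterministic competitive ratio is $2m$.
\end{corollary}

\section{Summary}
We have reproved that $2d$ is the optimal deterministic competitive ratio for right-sizing a data center with $d$ server types, and that $\frac{e}{e-1}d$ is achievable with randomization. Both upper bounds rest on the prefix inequality~\eqref{eq:prefix} and treat each type separately, so they allow inefficient types. The lower bound has the same shape. The online cost has $2d$ parts, the switching cost and the operating cost of each type, and up to lower-order terms each part pays for one offline schedule.

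\appendix
\section{Variables}\label{sec:var}

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Variable} & \textbf{Description}\\
\hline
$m_j,\ l_j,\ \beta_j$ & Supply, operating cost and switching cost of type $j$\\
$\lambda_t$ & Job volume in slot $t$\\
$\hat X^t,\ \OPT_t$ & Optimal schedule for the first $t$ slots, and its cost\\
$\tau_j,\ q_j$ & Duration and price of a ticket of type $j$\\
$n_{t,j}$ & Number of tickets of type $j$ that are valid in slot $t$\\
$a_{t,j}$ & The demand $\hat x^t_{t,j}$ served by algorithm $\B$\\
$\gamma,\ c$ & Random timeout factor of $\B$, and the constant $e/(e-1)$\\
$S_j,\ R_j$ & Offline schedules in the lower bound\\
\hline
\end{tabular}
\end{center}

\end{document}
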